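\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand\qedsymbol{$\blacksquare$}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Red}{\mathbf{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\BV}{\boldsymbol{\Delta}}
\newcommand{\Sfree}{S_{\mathrm{free}}}
\newcommand{\Sint}{S_{\mathrm{int}}}
\newcommand{\QOSC}{\mathsf{LinQSymp}_{-1}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Im}{\operatorname{Im}}
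\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\onto}{\twoheadrightarrow}

\title{BV Fiber Integrals as Projections\\ and the Transfer of Quantum $L_\infty$ Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Jurčo, Pulmann and Zika built a partial category of $(-1)$-shifted symplectic vector spaces in which composition with a Lagrangian reduction is the homotopy transfer of quantum $L_\infty$ algebras. We give a short, self-contained proof of their theorem. It rests on two operator identities and uses no Feynman graphs, no Wick expansion and no homological perturbation lemma. We also show that their further statement on composing relations of quantum $L_\infty$ algebras needs an extra hypothesis, and we determine this hypothesis exactly.
\end{abstract}

\tableofcontents

\section{Introduction}

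Linear maps that preserve a symplectic form are injective, so they cannot describe the elimination of variables. Lagrangian relations can: an isotropic subspace $I\subset V$ gives a relation from $V$ onto the smaller space $I^\omega/I$.

When the form has degree $-1$, the space $V$ may carry a \emph{quantum $L_\infty$ algebra} \cite{Zwi}, that is, a formal action $S$ solving the Batalin--Vilkovisky (BV) master equation
\[ \hbar\BV S+\tfrac12\{S,S\}=0 .\]
Eliminating variables then means integrating $e^{S/\hbar}$ along $I$. Following a proposal of Ševera \cite{Sev02}, Jurčo, Pulmann and Zika \cite{JPZ25} placed actions and relations in a single structure $\QOSC$. Their main theorem has two parts.
\begin{enumerate}
\item $\QOSC$ is a partial category, and the BV operator is a derivation of its composition \cite[Prop.~4.7]{JPZ25}.
\item Composing a quantum $L_\infty$ algebra with a non-degenerate reduction gives a quantum $L_\infty$ algebra, and this operation is homotopy transfer \cite[Props.~3.26, 4.14]{JPZ25}.
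\end{enumerate}

We prove both parts in full, as Theorems \ref{thm:category} and \ref{thm:transfer}. The proof has two steps. Let $D$ be the free BV differential and $\I$ the ideal of functions vanishing on $I^\omega$. First, the conjugation formula \eqref{eq:key} shows that the fiber integral is the projection along $\I+D\I$. Second, applying this projection to the Koszul homotopy identity gives the transfer formula \eqref{eq:second}. That formula contains no negative powers of $\hbar$, and one logarithmic derivative shows that the effective action contains none either.

\subsection{Content of the paper}
Section \ref{sec:lin} collects the symplectic linear algebra. Section \ref{sec:int} constructs the fiber integral and proves Fubini's theorem. Section \ref{sec:cat} proves the main theorem.

We also treat the other two theorems of \cite{JPZ25}. Their Theorem 2.27, on orthogonal spans, is Proposition \ref{prop:span} below. Their Theorem 4.18, on composing relations of quantum $L_\infty$ algebras, is false as stated: Example \ref{ex:counter} is a four-dimensional counterexample. Theorem \ref{thm:relations} gives the necessary and sufficient condition for its conclusion. The main theorem is not affected. Results of \cite{JPZ25} are cited for comparison and credit only.

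\subsection{Related work}

\subsubsection{Homotopy transfer}
The proof in \cite{JPZ25} builds on \cite{DJP}. It obtains the uniqueness of the integral from Wick's lemma and its existence from the homological perturbation lemma \cite{Cra}. It controls the powers of $\hbar$ in the effective action by a sum over connected graphs. Section \ref{ss:integral} and the proof of Theorem \ref{thm:transfer} replace these three inputs.

The closest recent work is by Cattaneo and Mnev \cite{CM}. They start from the perturbation lemma and the perturbative integral, and identify the two in two ways. One compares diagrams. The other uses the long-time limit of $e^{-tH}$ for a Hamiltonian $H=[D_S,\kappa]$, together with a pairing for which $H$ is self-adjoint. We use their Hamiltonian only in the free case, where it is conjugate to a number operator, so no limit or pairing is needed.

\subsubsection{Sources of the ingredients}
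Our contribution is the short route; the individual tools have precedents. Writing a Gaussian integral as the exponential of a second-order operator is standard \cite{Cos}, and it is used for homotopy transfer in \cite{WY} and for iterated pushforwards in \cite[Sec.~11]{Mos}. Reading integrals off the BV complex is the method of \cite{GJF}. Applying a chain map to a homotopy identity is the device of \cite[Lemma~3.25]{JPZ25}, where it is credited to O.~Skácel and used for the free theory. We recall a number-operator formula like \eqref{eq:W} from \cite{DJP} and claim no priority for it; here it serves to replace the graph argument. The definitions, Lemma \ref{lem:split}(1) and the short proof of Lemma \ref{lem:compositor} follow \cite{JPZ25}.

\subsubsection{Relations of quantum \texorpdfstring{$L_\infty$}{L-infinity} algebras}
In \cite[Sec.~6.1]{JPZ26}, the composition theorem is quoted as holding under orthogonality and non-degeneracy conditions. We do not know of an earlier counterexample to the original statement, or of an earlier exact criterion.

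\section{Linear \texorpdfstring{$(-1)$}{(-1)}-Symplectic Category}\label{sec:lin}

All vector spaces are real, finite-dimensional and $\mathbb Z$-graded, and all subspaces are graded. A \textbf{$(-1)$-symplectic space} has a non-degenerate form with $\omega(v,w)=-\omega(w,v)$ that pairs $V_k$ with $V_{1-k}$. If we forget the grading, this is an ordinary symplectic space. Hence the classical facts \cite{Wei,GS} apply unchanged, and we recall them with their proofs. We write $A^\omega$ for the symplectic complement, $\overline V$ for $(V,-\omega)$, and $*$ for the zero space.

\subsection{Relations and Reductions}\label{ss:relations}
For a coisotropic $C\subset V$ put $\Red_C=C/C^\omega$. For a subspace $A\subset V$, let $[A]\subset\Red_C$ be the image of $A\cap C$. Since
\[(A\cap C)^\omega\cap C=(A^\omega+C^\omega)\cap C=(A^\omega\cap C)+C^\omega,\]
we have $[A]^\omega=[A^\omega]$. So $A\mapsto[A]$ preserves Lagrangian and coisotropic subspaces.

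A \textbf{Lagrangian} or \textbf{coisotropic relation} $U\to V$ is a subspace of $\overline U\times V$ of that type. Both types are closed under composition, because the composite of $A\colon V_0\to V_1$ and $A'\colon V_1\to V_2$ is $[A\times A']$ for $C=\overline V_0\times\operatorname{diag}(V_1)\times V_2$. A Lagrangian relation contained in another one equals it, by dimension.

Let $L\colon U\to V$ be Lagrangian, with transpose $L^T$ and kernel $\Ker L=\{u\mid(u,0)\in L\}$. From $L=L^\omega$ we get $\Ker L=(\Im L^T)^\omega$ and $\Ker L^T=(\Im L)^\omega$. Thus $L$ induces a symplectic isomorphism
\[\Im L^T/\Ker L\;\cong\;\Im L/\Ker L^T .\]
If $\Im L=V$, we call $L$ a \textbf{reduction} and write $L\colon U\onto V$. It is then the quotient map $I^\omega\to I^\omega/I$ for the isotropic subspace $I=\Ker L$, up to an isomorphism of the target.

For general $L$, the isomorphism above gives $L=L_V^T\circ L_U$ with reductions $L_U\colon U\onto R$ and $L_V\colon V\onto R$. This is the \textbf{factorization cospan} of $L$. In any such factorization $\Ker L_U=\Ker L$ and $L_V^T=L\circ L_U^T$, so it is unique up to an isomorphism of $R$.

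\subsection{Spans of Reductions}
\begin{prop}\label{prop:span}
Let $L\colon V\onto R$ and $\tilde L\colon V\onto\tilde R$ have kernels $I$ and $\tilde I$. There are reductions with $K\circ L=\tilde K\circ\tilde L$ if and only if $\omega(I,\tilde I)=0$. In that case the square for which $K\circ L$ has kernel $I+\tilde I$ is a pushout among reductions, and it satisfies $\tilde L\circ L^T=\tilde K^T\circ K$.
\end{prop}
\begin{proof}
The kernel of $K\circ L$ contains $I$. Conversely, a reduction $M$ with kernel $J\supset I$ is defined on $J^\omega\subset I^\omega$, and so equals $K\circ L$ for a unique reduction $K$, with kernel $J/I$. Commutative squares therefore correspond to reductions $M$ with $\Ker M\supset I+\tilde I$. These exist exactly when $I+\tilde I$ is isotropic, and then all of them factor uniquely through the one with kernel $I+\tilde I$.

This last reduction is defined on $I^\omega\cap\tilde I^\omega$. An element of $\tilde L\circ L^T$ is a pair $(Lv,\tilde Lv)$ with $v$ in that space, and $KLv=\tilde K\tilde Lv$. Hence $\tilde L\circ L^T\subset\tilde K^T\circ K$, and both are Lagrangian.
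\end{proof}

\section{Half-Densities and the BV Fiber Integral}\label{sec:int}

\subsection{Formal Functions and Half-Densities}
Let $\phi^i$ be homogeneous linear coordinates on $V$. The monomial $\hbar^g\phi^{i_1}\cdots\phi^{i_n}$ has \textbf{weight} $2g+n$ \cite{BM}. We allow $g\in\frac12\mathbb Z$, because the normalization \eqref{eq:norm} needs it. The graded-commutative algebra $\F V$ consists of the series whose weights are bounded below and which have finitely many monomials of each weight. Its constants form the field $\Bbbk=\R((\hbar^{1/2}))$.

The BV Laplacian is $\BV=\frac12\sum(-1)^{|\phi^i|}\omega^{ij}\partial_i\partial_j$, where $(\omega^{ij})$ is the inverse matrix of $\omega$. It has degree $1$, squares to zero, and determines the odd Poisson bracket by
\begin{equation}\label{eq:product}
\BV(fg)=(\BV f)g+(-1)^{|f|}f\BV g+(-1)^{|f|}\{f,g\}.
\end{equation}

A \textbf{differential} on $V$ is a map $Q$ of degree $1$ with $Q^2=0$ and $\omega(Qv,w)+(-1)^{|v|}\omega(v,Qw)=0$. Equivalently, it is a quadratic function $\Sfree$ of degree $0$ with $\{\Sfree,\Sfree\}=0$: the derivation $q=\{\Sfree,-\}$ sends a linear function $\phi$ to $\phi\circ Q$. The constant $\BV\Sfree$ has degree $1$ and so vanishes. Hence
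\[D=q+\hbar\BV\quad\text{satisfies}\quad D^2=0 .\]

A \textbf{linear half-density} is a $\Bbbk$-valued function $\rho$ of homogeneous bases with $\rho(\be\cdot A)=|\operatorname{Ber}A|^{1/2}\rho(\be)$, where $\operatorname{Ber}A=\det A_{\rm even}/\det A_{\rm odd}$. A \textbf{half-density} is a tensor product $f\rho$ over $\Bbbk$, with $f\in\F V$. We call a pair $s=(Q,f\rho)$ a \textbf{dg half-density}.

\subsection{Non-Degenerate Reductions}
Fix a differential $Q$. An isotropic subspace $I$, or a reduction with kernel $I$, is \textbf{non-degenerate} if the form $\omega(Q-,-)$ is non-degenerate on $I$. Up to signs, this form is $\Sfree$.

\begin{lemma}\label{lem:split}
Let $I$ be non-degenerate, and put $E=I+QI$ and $R=E^\omega$.
\begin{enumerate}
\item[(1)] $V=R\oplus E$ is an orthogonal sum of $Q$-stable symplectic subspaces. Moreover $E=I\oplus QI$ with both summands isotropic, $Q\colon I\to QI$ is bijective, and $I^\omega=R\oplus I$.
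\item[(2)] An isotropic $J\supset I$ splits as $I\oplus I'$ with $I'=J\cap R$. It is non-degenerate in $V$ if and only if $I'$ is non-degenerate in $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The space $QI$ is isotropic because $Q^2=0$. Non-degeneracy says that $Q$ is injective on $I$ and that $\omega$ pairs $QI$ perfectly with $I$. So $E=I\oplus QI$ is symplectic. It is $Q$-stable, hence so is $R$. Finally, $I^\omega$ contains $R\oplus I$ and meets $QI$ trivially.

(2) The splitting follows from $I\subset J\subset I^\omega=R\oplus I$. By (1), the form $\omega(Q-,-)$ is block diagonal on $I\oplus I'$.
\end{proof}

We identify the target $I^\omega/I$ of the reduction with $R$, and give it the differential $Q_R=Q|_R$. Then $\F R\subset\F V$ is a subalgebra on which $q$ and $D$ restrict to $q_R$ and $D_R$. Let $\ev\colon\F V\to\F R$ be restriction to $R$.

\subsection{Perturbative BV Integral}\label{ss:integral}
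Let $L\colon V\onto R$ be non-degenerate with kernel $I$. Choose homogeneous coordinates $\xi_a$ on the summand $QI$. They generate the vanishing ideal $\I$ of $I^\omega$. The functions $x_a=q\xi_a$ are coordinates on the summand $I$, and $qx_a=0$. Using graded commutators, define
\[\kappa=\sum_a\xi_a\frac{\partial}{\partial x_a},\qquad N=[q,\kappa],\qquad\Lambda=[\BV,\kappa].\]
The derivation $N$ fixes each $x_a$ and $\xi_a$ and kills $\F R$. So it counts the $x$'s and $\xi$'s in a monomial, and $\Im N=\Ker\ev$.

By Lemma \ref{lem:split}(1), $\BV$ is $\BV_R$ plus a constant linear combination of the operators $\partial_{x_a}\partial_{\xi_b}$. Therefore $\Lambda$ has degree $0$ and is a constant linear combination of the $\partial_{x_a}\partial_{x_b}$. In particular $[\Lambda,N]=2\Lambda$.

The operator $\hbar\Lambda$ preserves weight and lowers polynomial degree, so $T=e^{-\hbar\Lambda/2}$ is a well-defined invertible operator on $\F V$. We have $TNT^{-1}=N-\hbar\Lambda$ and $[D,\kappa]=N+\hbar\Lambda$. This gives our first identity:
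\begin{equation}\label{eq:key}
T\,[D,\kappa]\,T^{-1}=N .
\end{equation}

\begin{prop}\label{prop:projection}
There is a decomposition into $D$-stable subspaces
\[\F V=\F R\oplus(\I+D\I),\]
and the projection onto $\F R$ is $P=\ev\circ T$. It is $\F R$-linear, preserves degree and weight, and satisfies $PD=D_RP$.
\end{prop}
\begin{proof}
The operator $T$ preserves degree and weight, fixes $1$, and commutes with multiplication by $\F R$ and by the $\xi_a$. So $P$ is an $\F R$-linear projection onto $\F R$ that kills $\I$. By \eqref{eq:key},
\[\Ker P=T^{-1}(\Im N)=\Im[D,\kappa].\]
This space is $D$-stable, since $D$ commutes with $[D,\kappa]$. Hence it contains $\I+D\I$. The reverse inclusion holds because $\Im\kappa\subset\I$. As $\F R$ is also $D$-stable, $PD=D_RP$.
\end{proof}

\begin{definition}
The \textbf{fiber integral} along $L$ is $L_*(Q,f\rho)=(Q_R,P(f)\rho_R)$, where
\begin{equation}\label{eq:norm}
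\rho_R(\be_R)=(2\pi)^{\frac12\dim I_{\rm even}}\,\hbar^{\frac12(\dim I_{\rm even}-\dim I_{\rm odd})}\,\rho(\be_R,\be_I,Q\be_I).
\end{equation}
It is defined precisely when $L$ is non-degenerate for $Q$.
\end{definition}

Since $Q$ reverses parity, \eqref{eq:norm} does not depend on the basis $\be_I$ of $I$.

This is the integral of \cite[Defs.~3.16, 3.22]{JPZ25}. For $R=*$, theirs is specified as the linear functional that kills $\I$ and $\Im D$ and has the normalization \eqref{eq:norm}. Proposition \ref{prop:projection} shows that exactly one such functional exists, namely ours. For general $R$ they tensor the integral on $E$ with the identity of $\F R$. So do we, since $T$ involves only the variables of $E$. For the same reason, $(L\times\id)_*$ and $(\id\times L)_*$ act as $L_*$ on one factor of a product of dg spaces and leave the other factor alone.

\begin{lemma}[Fubini]\label{lem:fubini}
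Let $V\overset{L}{\onto}R\overset{L'}{\onto}R'$ be reductions, and suppose that $L_*s$ is defined. Then $(L'\circ L)_*s$ is defined if and only if $L'_*(L_*s)$ is, and the two are equal.
\end{lemma}
\begin{proof}
The kernel of $L'\circ L$ is $J=I\oplus I'$, with $I'=\Ker L'\subset R$. So the first claim is Lemma \ref{lem:split}(2). In the non-degenerate case $J\oplus QJ=E\oplus E'$, so both sides live on the same subspace $R'\subset V$ with the same differential. Taking as coordinates for $J$ those for $I$ together with those for $I'$, we get $\Lambda_J=\Lambda+\Lambda'$. Hence
\[P_J=\ev'\circ\ev\circ T'\circ T=\ev'\circ T'\circ\ev\circ T=P'\circ P.\]
The normalizations \eqref{eq:norm} agree, as one sees with $\be_J=(\be_I,\be_{I'})$.
\end{proof}

\section{Quantum \texorpdfstring{$(-1)$}{(-1)}-Symplectic Category}\label{sec:cat}

\subsection{Composition of Generalized Lagrangians}
Let $C_k\colon V_{k-1}\to V_k$, for $1\le k\le n$, be coisotropic relations with composite $C$. Their \textbf{compositor} is the relation from $\Red_{C_1}\times\dots\times\Red_{C_n}$ to $\Red_C$ given by
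\[\X_{C_1,\dots,C_n}=\big\{\big([v_0,v_1],\dots,[v_{n-1},v_n];[v_0,v_n]\big)\ \big|\ (v_{k-1},v_k)\in C_k\text{ for all }k\big\}.\]

\begin{lemma}\label{lem:compositor}
The compositor is a reduction, and
\[\X_{C'\circ C,\,C''}\circ(\X_{C,C'}\times\id)=\X_{C,C',C''}=\X_{C,\,C''\circ C'}\circ(\id\times\X_{C',C''}).\]
\end{lemma}
\begin{proof}
The tuples $(v_0,v_1,v_1,\dots,v_{n-1},v_n;v_0,v_n)$, with arbitrary $v_k\in V_k$, form a Lagrangian subspace: each $V_k$ occurs twice, with opposite signs. The compositor is its image in the reduction of $C_1\times\dots\times C_n\times C$, so it is Lagrangian by Section \ref{ss:relations}. It is surjective by the definition of $C$. Both outer terms of the equation are Lagrangian relations containing the middle one, hence equal to it.
\end{proof}

\begin{definition}
The objects of $\QOSC$ are the $(-1)$-symplectic spaces. A morphism $U\to V$, or \textbf{generalized Lagrangian}, is a pair $(C,s)$, where $C\colon U\to V$ is a coisotropic relation and $s=(Q,f\rho)$ is a dg half-density on $\Red_C$. The operator $\hbar\BV$ acts on it by $f\mapsto Df$. Composition is
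\[(C',s')\circ(C,s)=\big(C'\circ C,\ (\X_{C,C'})_*(s\otimes s')\big),\qquad s\otimes s'=(Q\oplus Q',\ f'f\,\rho\rho'),\]
whenever the fiber integral is defined. A Lagrangian relation $L$ has $\Red_L=*$ and gives the morphism $(L,1)$.
\end{definition}

The order $f'f$ fixes the Koszul sign so that the Leibniz rule takes the form stated in \cite{JPZ25}.

\begin{theorem}\label{thm:category}
$\QOSC$ is a partial category with identities $(\operatorname{diag},1)$. If $b\circ a$ and $c\circ b$ are defined, then $c\circ(b\circ a)$ is defined if and only if $(c\circ b)\circ a$ is, and they are equal. For homogeneous composable morphisms,
\[\hbar\BV(b\circ a)=(\hbar\BV b)\circ a+(-1)^{|b|}\,b\circ(\hbar\BV a),\]
where $|b|$ is the degree of the function in $b$ and the sum is taken on half-densities.
\end{theorem}
\begin{proof}
If $C$ or $C'$ is a diagonal, then $\X_{C,C'}$ is the identity. This gives the units. Let $a,b,c$ be $(C,s),(C',s'),(C'',s'')$. By Lemmas \ref{lem:fubini} and \ref{lem:compositor}, either bracketing is defined exactly when $(\X_{C,C',C''})_*(s\otimes s'\otimes s'')$ is, and then it has this dg half-density. Finally, $f$ and $f'$ live on orthogonal summands, so $D(f'f)=(Df')f+(-1)^{|f'|}f'Df$. Now apply $P$ and use $PD=D_RP$.
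\end{proof}

\subsection{Quantum \texorpdfstring{$L_\infty$}{L-infinity} Algebras and Homotopy Transfer}
Let $\A V\subset\F V$ consist of the series that contain only non-negative integer powers of $\hbar$.

\begin{definition}
A \textbf{quantum $L_\infty$ algebra} on $V$ is an element $S=\Sfree+\Sint\in\A V$ of degree $0$ without constant term, with $\Sfree$ quadratic and independent of $\hbar$ and with $\Sint$ of weight at least $3$, such that $\hbar\BV S+\frac12\{S,S\}=0$.
\end{definition}

In weight $2$, the equation says that $\Sfree$ defines a differential $Q$. Given this, \eqref{eq:product} yields the operator identity
\[e^{-\Sint/\hbar}\,D\,e^{\Sint/\hbar}=\hbar\BV+\{S,-\}+\hbar^{-1}\big(\hbar\BV S+\tfrac12\{S,S\}\big).\]
So the master equation is equivalent to $D(e^{\Sint/\hbar})=0$. For a linear half-density $\rho$, the algebra therefore gives a $\hbar\BV$-closed morphism
\[(S,\rho)\coloneqq\big(V,(Q,e^{\Sint/\hbar}\rho)\big)\colon *\to V.\]
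The conjugated differential is
\[D_S=\hbar\BV+\{S,-\}=q+\delta,\qquad\delta=\hbar\BV+\{\Sint,-\}.\]

Let $L\colon V\onto R$ be non-degenerate. Put $K=-\kappa N^{-1}$ on $\Ker\ev$ and $K=0$ on $\F R$. Since $N=[q,\kappa]$ commutes with $q$ and $\kappa$,
\begin{equation}\label{eq:koszul}
\ev=1+qK+Kq,\qquad\Im K\subset\I .
\end{equation}
This is the usual retraction of $(\F V,q)$ onto $(\F R,q_R)$. \textbf{Homotopy transfer} of the perturbation $\delta$ is given by the following projection and operator on $\F R$:
\[P_\delta=\ev\sum_{n\ge0}(\delta K)^n,\qquad q_R+P_\delta\,\delta|_{\F R}.\]
We take these formulas as definitions and assume nothing about them. On each function the sum is finite in each weight. Indeed, $\{\Sint,-\}K$ raises the weight, while $\hbar\BV K$ preserves it and lowers the polynomial degree.

\begin{theorem}\label{thm:transfer}
Let $S$ be a quantum $L_\infty$ algebra on $V$, and let $L\colon V\onto R$ be non-degenerate for $\Sfree$. Then
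\[(L,1)\circ(S,\rho)=(S^R,\rho')\]
for a quantum $L_\infty$ algebra $S^R=\Sfree|_R+W$ on $R$, independent of $\rho$, and a linear half-density $\rho'$. In particular the composite is $\hbar\BV$-closed. It is the homotopy transfer of $S$:
\begin{equation}\label{eq:transfer}
\frac{P(e^{\Sint/\hbar}f)}{P(e^{\Sint/\hbar})}=P_\delta(f),\qquad\hbar\BV_R+\{S^R,-\}=q_R+P_\delta\,\delta|_{\F R}.
\end{equation}
Taking $\Sint=0$ gives $P=\ev\sum_{n\ge0}(\hbar\BV K)^n$.
\end{theorem}
\begin{proof}
The compositor of $V\colon*\to V$ and $L$ is $L$ itself. So the composite is $(R,(Q_R,Z\rho_R))$ with $Z=P(e^{\Sint/\hbar})$. By Proposition \ref{prop:projection}, $Z$ has degree $0$, equals $1$ plus terms of positive weight, and satisfies $D_RZ=0$.

\smallskip\noindent\textbf{The projection.}
Put $P_S(f)=Z^{-1}P(e^{\Sint/\hbar}f)$. By the same proposition, $P_S$ is the identity on $\F R$, kills $\I$, and satisfies
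\begin{equation}\label{eq:chain}
P_S\,D_S=(Z^{-1}\circ D_R\circ Z)\,P_S .
\end{equation}
Hence $P_SK=0$ and $P_SD_SK=0$. Apply $P_S$ to \eqref{eq:koszul} and substitute $q=D_S-\delta$. This gives our second identity:
\begin{equation}\label{eq:second}
\ev=P_S(1-\delta K),\qquad\text{that is,}\qquad P_S=P_\delta .
\end{equation}

\smallskip\noindent\textbf{The effective action.}
The series $\widehat W=\hbar\log Z$ has degree $0$ and weight at least $3$. Let $\varepsilon$ be the derivation that multiplies each monomial by its weight. It commutes with $P$, so
\[\varepsilon(\widehat W/\hbar)=Z^{-1}\varepsilon Z=Z^{-1}P\big(e^{\Sint/\hbar}\,\varepsilon(\Sint/\hbar)\big)=P_\delta\big(\varepsilon(\Sint/\hbar)\big).\]
Multiplying by $\hbar$, which has weight $2$, we obtain
\begin{equation}\label{eq:W}
(\varepsilon-2)\widehat W=P_\delta\,(\varepsilon-2)\Sint .
\end{equation}
The right side lies in $\A R$, because $\delta$, $K$ and $\ev$ preserve $\A V$. On the left, $\varepsilon-2$ multiplies each monomial by a positive integer. Thus $\widehat W\in\A R$.

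Write $\widehat W=c+W$, with $c\in\hbar^2\R[[\hbar]]$ the constant term, and set $\rho'=e^{c/\hbar}\rho_R$. Then $Z\rho_R=e^{W/\hbar}\rho'$, and $D_RZ=0$ is the master equation for $S^R$. Consequently $Z^{-1}\circ D_R\circ Z=\hbar\BV_R+\{S^R,-\}$. Restricting \eqref{eq:chain} to $\F R$ gives the second formula in \eqref{eq:transfer}.
\end{proof}

\subsection{Composing Relations of Quantum \texorpdfstring{$L_\infty$}{L-infinity} Algebras}
Write $L_*S=S^R$. For $\rho'\ne0$ the half-density $e^{W/\hbar}\rho'$ determines $W$, since $W$ has no constant term. Hence Lemma \ref{lem:fubini} holds for quantum $L_\infty$ algebras as well.

\begin{definition}
Let $L\colon U\to V$ be a Lagrangian relation with factorization cospan $(L_U,L_V)$. We write $S^U\overset{L}{\sim}S^V$ if $(L_U)_*S^U$ and $(L_V)_*S^V$ are defined and equal.
\end{definition}

This is \cite[Def.~4.16]{JPZ25}, with the auxiliary linear half-densities understood to be non-zero.

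\begin{theorem}\label{thm:relations}
Let $S^U\overset{L_1}{\sim}S^V\overset{L_2}{\sim}S^Y$, and suppose that $I=\Ker L_1^T$ and $\tilde I=\Ker L_2$ are $\omega$-orthogonal. Then $S^U\overset{L_2\circ L_1}{\sim}S^Y$ if and only if $I+\tilde I$ is non-degenerate in $V$.
\end{theorem}
\begin{proof}
Factor $L_1=L^T\circ L_U$ and $L_2=L_Y^T\circ\tilde L$. Let $M=G\circ L=\tilde G\circ\tilde L$ be the pushout square of Proposition \ref{prop:span}, so that $\Ker M=I+\tilde I$ and $\tilde L\circ L^T=\tilde G^T\circ G$. Then $(G\circ L_U,\ \tilde G\circ L_Y)$ is the factorization cospan of $L_2\circ L_1$. By Lemma \ref{lem:fubini} and the two given relations,
\[(G\circ L_U)_*S^U=G_*L_*S^V=M_*S^V=\tilde G_*\tilde L_*S^V=(\tilde G\circ L_Y)_*S^Y,\]
and each term is defined if and only if its neighbours are. The middle term is defined exactly when $I+\tilde I$ is non-degenerate.
\end{proof}

Theorem 4.18 of \cite{JPZ25} asserts the conclusion from orthogonality alone. However, a form can be non-degenerate on two subspaces and degenerate on their sum.

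\begin{example}\label{ex:counter}
Let $V$ have a basis $e_1,e_2$ in degree $0$ and $f_1,f_2$ in degree $1$, with $\omega(f_i,e_j)=\delta_{ij}$. Let $Qe_1=f_1$, let $Q$ kill the other basis vectors, and take $S^V=\Sfree$. The lines
\[I=\R e_1,\qquad\tilde I=\R(e_1+e_2)\]
are isotropic, mutually orthogonal and non-degenerate. Let $L\colon V\onto U$ and $\tilde L\colon V\onto Y$ be the reductions with these kernels. Since $\Im Q=QI=Q\tilde I$ and $\Sint=0$, both transferred algebras are zero. So we have orthogonally composing relations
\[0\overset{L^T}{\sim}S^V\overset{\tilde L}{\sim}0 .\]
But the kernel of $\tilde L\circ L^T$ contains the non-zero class of $e_1+e_2$ in $U$, and the differential on $U$ vanishes. This kernel is therefore degenerate, and $\tilde L\circ L^T$ is not a relation of quantum $L_\infty$ algebras.

The step that fails is in the proof of \cite[Lemma~A.3]{JPZ25}, where a representative is chosen in $\tilde I\cap(I\oplus QI)^\omega$. Here that intersection is zero.
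\end{example}

\begin{thebibliography}{JPZ26}
\bibitem[BM18]{BM} C.~Braun and J.~Maunder, \emph{Minimal models of quantum homotopy Lie algebras via the BV-formalism}, J. Math. Phys. 59 (2018). arXiv:1703.00082.
\bibitem[CM26]{CM} A.~S. Cattaneo and P.~Mnev, \emph{BV pushforward as a quasi-isomorphism}. arXiv:2605.30558.
\bibitem[Cos11]{Cos} K.~Costello, \emph{Renormalization and Effective Field Theory}, Math. Surveys Monogr. 170, AMS, 2011.
\bibitem[Cra04]{Cra} M.~Crainic, \emph{On the perturbation lemma, and deformations}. arXiv:math/0403266.
\bibitem[DJP19]{DJP} M.~Doubek, B.~Jurčo and J.~Pulmann, \emph{Quantum $L_\infty$ algebras and the homological perturbation lemma}, Commun. Math. Phys. 367 (2019). arXiv:1712.02696.
\bibitem[GJF12]{GJF} O.~Gwilliam and T.~Johnson-Freyd, \emph{How to derive Feynman diagrams for finite-dimensional integrals directly from the BV formalism}. arXiv:1202.1554.
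\bibitem[GS79]{GS} V.~Guillemin and S.~Sternberg, \emph{Some problems in integral geometry and some related problems in micro-local analysis}, Amer. J. Math. 101 (1979).
\bibitem[JPZ25]{JPZ25} B.~Jurčo, J.~Pulmann and M.~Zika, \emph{Lagrangian relations and quantum $L_\infty$ algebras}, Commun. Math. Phys. 406 (2025), 143. arXiv:2401.06110.
\bibitem[JPZ26]{JPZ26} B.~Jurčo, J.~Pulmann and M.~Zika, \emph{Homotopies in Batalin-Vilkovisky formalism}. arXiv:2606.30965.
\bibitem[Mos26]{Mos} N.~Moshayedi, \emph{BV-BFV geometry and Donaldson-Thomas theory}. arXiv:2612.00032.
\bibitem[Šev02]{Sev02} P.~Ševera, \emph{Noncommutative differential forms and quantization of the odd symplectic category}. arXiv:math/0210169.
\bibitem[Wei77]{Wei} A.~Weinstein, \emph{Lectures on Symplectic Manifolds}, CBMS Regional Conf. Ser. in Math. 29, AMS, 1977.
\bibitem[WY22]{WY} M.~Wang and G.~Yan, \emph{Homotopy transfer for QFT on non-compact manifold with boundary: a case study}. arXiv:2203.09071.
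\bibitem[Zwi93]{Zwi} B.~Zwiebach, \emph{Closed string field theory: quantum action and the Batalin-Vilkovisky master equation}, Nucl. Phys. B 390 (1993).
\end{thebibliography}

\end{document}
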